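\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\lk}{\operatorname{lk}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\title[Neuwirth--Stallings pairs and explicit Milnor fibrations]{Neuwirth--Stallings
pairs in the $5$-sphere and explicit non-trivial real Milnor fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


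\begin{document}

\begin{abstract}
Ara\'ujo dos Santos, Hohlenwerger, Saeki and Souza characterized the
bundles over $S^2$ that arise from Neuwirth--Stallings pairs $(S^5,K)$
by the unimodularity of a linking matrix. They deduced that non-trivial
polynomial map germs $(\R^6,0)\to(\R^3,0)$ with an isolated singularity
exist, which was the last open case of a question of Milnor.
We give short proofs of both results. The characterization is obtained
from a cell attachment, with no information about diffeomorphism groups
or configuration spaces. The germs are given by a formula and are checked
by elementary calculus. The simplest one is
$(u,v)\mapsto\|v\|^2u+\|u\|^2v$, where $u,v\in\R^3$.
The same construction works in all dimensions $(2n,n)$, $n\geq 2$, and
yields links with any odd number of components.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

The topological study of real isolated singularities of mappings
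begins with the following fibration theorem of Milnor.

\begin{theorem}[{\cite[Theorem~11.2]{Mi}}]\label{thm:Milnor}
Suppose that a polynomial map germ $f:(\R^n,0)\to(\R^p,0)$,
$n\geq p\geq 2$, has no critical point other than the origin. Let
$S^{n-1}_\varepsilon$ be a sufficiently small sphere about the origin, and
let $K=f^{-1}(0)\cap S^{n-1}_\varepsilon$ be the link of $f$. Then the
exterior of $K$ in $S^{n-1}_\varepsilon$ fibers smoothly over $S^{p-1}$,
and the fiber $F_f$ is a compact manifold whose boundary is diffeomorphic
to $K$.
\end{theorem}

Here the \emph{exterior} of $K$ is the complement of an open tubular
neighborhood. The pair formed by the sphere and the link is an instance
of the following notion.

\begin{definition}[Looijenga \cite{Lo}]\label{def:NS}
Let $K$ be a closed oriented submanifold of codimension $p$ in $S^{n-1}$.
One calls $(S^{n-1},K)$ a \emph{Neuwirth--Stallings pair}, or
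\emph{NS-pair}, if there are a tubular neighborhood $K\times D^p$ of $K$
and a smooth fiber bundle $S^{n-1}\setminus K\to S^{p-1}$ which is given
by $(x,v)\mapsto v/\|v\|$ on $K\times(D^p\setminus\{0\})$. A bundle
\emph{arises from} the NS-pair if it is isomorphic to the restriction of
such a fibration to $S^{n-1}\setminus(K\times\Int D^p)$.
\end{definition}

A germ $f$ as above is said to be \emph{trivial} when its Milnor fiber
$F_f$ is diffeomorphic to a disk. Milnor \cite[p.~100]{Mi} raised the
following problem.

\begin{problem}\label{problem}
Find all pairs $(n,p)$ for which there is a non-trivial germ.
\end{problem}

The work of Church and Lamotke \cite{CL}, together with the solution of
the Poincar\'e Conjecture, settles every pair except $(6,3)$. That pair
was treated by Ara\'ujo dos Santos, Hohlenwerger, Saeki and Souza
\cite{AHSS}, who built on a construction of Funar \cite{Funar}.
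Write $S^n_{(k+1)}$ for the complement in $S^n$ of the interiors of $k+1$
disjoint closed balls. They observed that the fiber of an NS-pair
$(S^5,K)$ with $\dim K=2$ is always some $S^3_{(k+1)}$, and they proved
the following. (The linking matrix is defined in Section~\ref{section2}.)

\begin{theorem}[{\cite[Theorem~3.3, Proposition~3.8, Corollary~3.9]{AHSS}}]
\label{thm:AHSS}
\leavevmode

\noindent{\rm(a)} A smooth $S^3_{(k+1)}$-bundle over $S^2$ which is
trivial on the boundary arises from an NS-pair if and only if its linking
matrix has determinant $\pm1$.

\noindent{\rm(b)} For each even $k\geq 0$, there are an NS-pair $(S^5,K)$
in which $K$ consists of $k+1$ two-spheres, and a polynomial map germ
$(\R^6,0)\to(\R^3,0)$ with an isolated singularity whose link consists of
$2k+1$ two-spheres. The germ is non-trivial if $k>0$.
\end{theorem}

The proof of (a) in \cite{AHSS} embeds the total space in $S^5$ by means
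of Hatcher's solution of the Smale Conjecture \cite{Hatcher}, and then
computes a Mayer--Vietoris homomorphism between groups of rank $2k+2$.
For (b), the bundles are first classified, using Hatcher's theorem, the
Cerf--Palais fibration and the second homotopy groups of configuration
spaces. Part (a) then selects the NS-pairs, and Looijenga's realization
theorem \cite{Lo} provides polynomials, without giving a formula for
them. Funar and Pintea \cite{FP} later described the construction as a
surgery and computed the linking numbers of the resulting links. They
refer to \cite{AHSS} for (a), as the survey \cite{SZ} does for (b).

Our first purpose is to prove (a) with less. We never trivialize a bundle
of balls, so Hatcher's theorem is not needed. We also replace the
Mayer--Vietoris computation by the classical observation that gluing in
$S^2\times D^3$ kills one class in $H_2$. This one observation serves
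both to define the linking matrix and to prove the criterion. From
\cite{AHSS} we retain the two closed manifolds associated with the bundle,
the use of Alexander duality, and Smale's recognition theorem for $S^5$.
The last of these is our only input beyond textbook topology.

Our second purpose is to prove (b) directly, with none of the tools
just listed and without using (a). Regard $\R^3$ as the space of
purely imaginary quaternions. We show that for even $k$ the product
$$f_k(x,y)=x(x-y)(x-2y)\cdots(x-ky)$$
defines a map $\R^6\to\R^3$ with an isolated singularity, whose link
consists of $k+1$ great $2$-spheres. Thus every odd number of components
occurs, and not only those congruent to $1$ modulo $4$. Up to linear
changes of coordinates, $f_2$ is the cubic map
\begin{equation}\label{eq:cubic}
(u,v)\longmapsto\|v\|^2u+\|u\|^2v,\qquad u,v\in\R^3.
\end{equation}

These maps have well-known relatives. For $u,v\in\C$, the expression
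(\ref{eq:cubic}) is A'Campo's example $uv(\bar u+\bar v)$ \cite{AC}, and
the planar versions of the $f_k$ are among the singularities $f\bar g$
studied in \cite{PS}. Quaternion multiplication appears in Kuiper's
examples \cite[\S11]{Mi}. The use of a group action to rule out non-zero
critical values is familiar from polar weighted homogeneous polynomials
(see \cite{Oka}). We are not aware, however, of an earlier explicit
non-trivial example in dimensions $(6,3)$.

Part (a) is proved in Sections~\ref{section2} and \ref{section3}, and
part (b) in Section~\ref{section4}. Section~\ref{section5} is a
supplement, in which we extend the examples to dimensions $(2n,n)$ and
identify their Milnor fibers.

All manifolds and bundles are smooth, and homology is taken over $\Z$.
The empty matrix has determinant $1$.

\section{Linking matrices of bundles}\label{section2}

We shall use the following form of the fact that homotopy $5$-spheres
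are standard.

\begin{theorem}[Smale \cite{Smale}]\label{thm:Smale}
A closed simply connected $5$-manifold with $H_2=0$ is diffeomorphic to
$S^5$.
\end{theorem}

Let $B_0,\ldots,B_k$ be disjoint closed balls in $S^3$, and put
$K_i=\partial B_i$. Consider a bundle
\begin{equation}\label{eq:bundle}
S^3_{(k+1)}=S^3\setminus\bigcup_{i=0}^k\Int B_i
\ \hookrightarrow\ E\ \stackrel{\pi}{\longrightarrow}\ S^2
\end{equation}
which is trivial on the boundary, and fix a trivialization
$\partial E=\bigcup_{i=0}^k K_i\times S^2$. Since the fiber and the base
are simply connected, so is $E$. Choose points $p_i\in K_i$. The spheres
$$\ell_i=\{p_i\}\times S^2,\qquad 0\leq i\leq k,$$
are sections of $\pi$.

The boundary component $K_i\times S^2$ can be filled in either by
$B_i\times S^2$ or by $K_i\times D^3$. We perform these gluings along a
collar of $\partial E$ whose lines lie in the fibers of $\pi$. The second
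filling attaches the $3$-cell $\{p_i\}\times D^3$ along $\ell_i$, and then
a $5$-cell. Hence:
\begin{equation}\label{eq:cell}
\text{\emph{gluing in $K_i\times D^3$ preserves $\pi_1$ and replaces
$H_2$ by $H_2/\langle[\ell_i]\rangle$.}}
\end{equation}

Set
$$W=E\cup(K_0\times D^3),\qquad
\Sigma=W\cup\bigcup_{i=1}^k(B_i\times S^2).$$

\begin{lemma}\label{lem:Sigma}
The manifold $\Sigma$ is diffeomorphic to $S^5$.
\end{lemma}

\begin{proof}
The manifold $Y=E\cup\bigcup_{i=1}^k(B_i\times S^2)$ fibers over $S^2$
with contractible fiber $S^3\setminus\Int B_0$. So the inclusion of the
section $\ell_0$ in $Y$ is a homotopy equivalence. By (\ref{eq:cell}),
$\Sigma=Y\cup(K_0\times D^3)$ is simply connected and $H_2(\Sigma)=0$.
Now apply Theorem~\ref{thm:Smale}.
\end{proof}

For $1\leq i\leq k$, let $x_i$ be the center of $B_i$, and put
$S_i=\{x_i\}\times S^2\subset\Sigma$. Fix an orientation of $\Sigma$, and
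give every section the orientation of the base $S^2$.

\begin{definition}
The \emph{linking matrix} of the bundle (\ref{eq:bundle}) is the matrix
$A=(a_{ij})_{1\leq i,j\leq k}$ with $a_{ij}=\lk(S_i,S_j)$ for $i\neq j$
and $a_{ii}=0$, where $\lk$ is the linking number in $\Sigma$.
\end{definition}

The linking number of $2$-cycles in $S^5$ is skew-symmetric, and
therefore so is $A$.

\begin{remark}
This is the matrix of \cite[Theorem~3.3]{AHSS}. There $Y$ is first
identified with $B^3\times S^2$ by Hatcher's theorem, and the same piece
$K_0\times D^3$ is then glued to it. Reversing the orientation of
$\Sigma$ or of any $S_i$ does not change $|\det A|$.
\end{remark}

\section{The unimodularity criterion for NS-pairs}\label{section3}

We can now prove Theorem~\ref{thm:AHSS}~(a).

\begin{theorem}\label{thm:main}
The bundle \textup{(\ref{eq:bundle})} arises from an NS-pair if and only
if $\det A=\pm1$.
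\end{theorem}

The candidate for the ambient sphere of the NS-pair is
$$X=E\cup\bigcup_{i=0}^k(K_i\times D^3)
=W\cup\bigcup_{i=1}^k(K_i\times D^3).$$
It is simply connected by (\ref{eq:cell}). Its homology is found in the
usual way for a surgery on a link.

\begin{lemma}\label{lem:H2}
The group $H_2(X)$ is isomorphic to the quotient of $\Z^k$ by the rows of
$A$. In particular, $H_2(X)=0$ if and only if $\det A=\pm1$.
\end{lemma}

\begin{proof}
The manifold $W$ is the exterior of $S_1\cup\cdots\cup S_k$ in $\Sigma$.
By Alexander duality,
$$z\longmapsto(\lk(z,S_1),\ldots,\lk(z,S_k))$$
is an isomorphism $H_2(W)\to\Z^k$. In view of (\ref{eq:cell}), it is
enough to show that $\lk(\ell_i,S_j)=a_{ij}$ for $1\leq i,j\leq k$.

For $i\neq j$, this holds because $\ell_i$ is homotopic to $S_i$ in
$B_i\times S^2$. For $i=j$, move the points $p_i$ and $x_i$ in $B_i$,
keeping them distinct, until they have changed places. This gives
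$\lk(\ell_i,S_i)=\lk(S_i,\ell_i)$, and so $\lk(\ell_i,S_i)=0$ by
skew-symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Suppose that $\det A=\pm1$. Then $X$ is diffeomorphic to $S^5$, by
Lemma~\ref{lem:H2} and Theorem~\ref{thm:Smale}. Put
$K=\bigcup_{i=0}^k K_i\times\{0\}$. The maps $(x,v)\mapsto v/\|v\|$ on
$K_i\times(D^3\setminus\{0\})$ extend $\pi$ to a fibration of
$X\setminus K$. Thus $\pi$ arises from the NS-pair $(X,K)$.

Conversely, suppose that $\pi$ arises from an NS-pair $(S^5,K)$. Its
tubular neighborhood $K\times D^3$ gives a possibly different
trivialization of $\partial E$, with sections
$\ell_i'\subset K_i\times S^2$ in place of $\ell_i$. Since $H_2(S^5)=0$,
the classes $[\ell'_i]$ generate $H_2(E)$, by (\ref{eq:cell}) applied to
this trivialization. As $\ell_i'$ is a section, we have
$[\ell'_i]=[\ell_i]+d_i[K_i]$ in $H_2(K_i\times S^2)$ for some integer
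$d_i$, and this class has self-intersection number $\pm2d_i$. But
$\ell'_i$ is a slice of a product, so it can be pushed off itself. Hence
$d_i=0$. The classes $[\ell_i]$ therefore generate $H_2(E)$, and
$H_2(X)=0$ by (\ref{eq:cell}). Lemma~\ref{lem:H2} gives $\det A=\pm1$.
\end{proof}

A skew-symmetric matrix of odd size is singular, so we also recover
\cite[Corollary~3.6]{AHSS}.

\begin{corollary}
For odd $k$, no bundle \textup{(\ref{eq:bundle})} arises from an NS-pair.
\end{corollary}

\begin{remark}
Every skew-symmetric integer matrix is a linking matrix
\cite[Section~2.7]{Funar}. We do not need this fact, but it has a short
direct proof. Let $B$ be a $3$-ball, and let $S_1,\ldots,S_k$ be disjoint
sections of $\Int B\times S^2\to S^2$. Removing from each fiber of
$B\times S^2$ the open $\varepsilon$-balls centered on these sections, for
a small $\varepsilon$, gives a bundle (\ref{eq:bundle}) whose associated
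spheres are the $S_i$. Choose the sections one at a time. For $S_j$, begin
with a constant section so close to $\partial B$ that it misses
$S_1,\ldots,S_{j-1}$. The meridians of these earlier sections are spheres
in a fiber of their complement. By altering $S_j$ over a small disk in the
base, we can therefore add any integer combination of these meridians to
its class. So the numbers $\lk(S_j,S_i)$, $i<j$, can be prescribed freely.

That $A$ also determines the bundle is a separate result
\cite[Lemma~3.1]{AHSS}, which we neither use nor reprove.
\end{remark}

\section{Non-trivial polynomial map germs}\label{section4}

This section is independent of the previous two. Identify $\R^3$ with the
purely imaginary quaternions. The only property of this associative
algebra that we use is
\begin{equation}\label{eq:square}
v^2=-\|v\|^2\qquad\text{for all } v\in\R^3.
\end{equation}
In particular, every non-zero vector is invertible.

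\begin{theorem}\label{thm:poly}
For every even integer $k\geq 0$, the formula
\begin{equation}\label{eq:fk}
f_k(x,y)=x(x-y)(x-2y)\cdots(x-ky)
\end{equation}
defines a homogeneous polynomial map $f_k:\R^3\times\R^3\to\R^3$ which is
a submersion away from the origin. Its link is the disjoint union of
$k+1$ great $2$-spheres.
\end{theorem}

\begin{proof}
We first check that the values lie in $\R^3$. From (\ref{eq:square}) we
obtain
$$x^2=-\|x\|^2,\qquad y^2=-\|y\|^2,\qquad yx=-xy-2\langle x,y\rangle.$$
These relations reduce every word in $x$ and $y$ to a combination of $1$,
$x$, $y$ and $xy$, and they preserve the parity of the length. Since
$k+1$ is odd,
\begin{equation}\label{eq:span}
f_k(x,y)=\alpha x+\beta y,
\end{equation}
where $\alpha$ and $\beta$ are real polynomials in $\|x\|^2$, $\|y\|^2$
and $\langle x,y\rangle$. Thus $f_k$ is a polynomial map into $\R^3$, and
\begin{equation}\label{eq:equiv}
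f_k(tRx,tRy)=t^{k+1}Rf_k(x,y)\qquad\text{for } t>0,\ R\in SO(3).
\end{equation}

Suppose that $w=f_k(x,y)\neq0$, and differentiate (\ref{eq:equiv}) at
$t=1$, $R=\mathrm{id}$. Varying $t$ shows that the image of $df_k$ at
$(x,y)$ contains $w$, and varying $R$ shows that it contains $w^\perp$.
So $df_k$ is surjective there.

Suppose that $f_k(x,y)=0$ and $(x,y)\neq(0,0)$. Since non-zero vectors are
invertible, some factor $x-jy$ of (\ref{eq:fk}) vanishes. Then $y\neq0$,
so no other factor vanishes. By the product rule, the derivative of $f_k$
with respect to $x$ is $v\mapsto PvQ$, where $P$ and $Q$ are the products
of the factors before and after $x-jy$. Both are invertible, so this
linear map $\R^3\to\R^3$ is injective, and hence surjective.

Finally, $f_k^{-1}(0)$ is the union of the $3$-planes $\{x=jy\}$,
$0\leq j\leq k$, any two of which meet only at the origin.
\end{proof}

\begin{corollary}\label{cor:nontrivial}
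For even $k\geq2$, the germ $f_k:(\R^6,0)\to(\R^3,0)$ is non-trivial.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Milnor}, the boundary of its Milnor fiber has $k+1$
components, whereas the boundary of a $3$-disk is connected.
\end{proof}

This settles Problem~\ref{problem} for $(n,p)=(6,3)$. It also proves
Theorem~\ref{thm:AHSS}~(b): take the NS-pair associated with $f_k$, and
the germ $f_{2k}$.

\begin{remark}
Put $u=x$ and $v=x-2y$. Then
$-2f_2=-u(u+v)v=\|v\|^2u+\|u\|^2v$, which is the map (\ref{eq:cubic}).
This case can be checked without quaternions. The zero set is the union of
the three planes $u=0$, $v=0$ and $u=-v$. If a unit vector $w$ is
orthogonal to the image of the differential at $(u,v)$, then
$$\|v\|^2w+2\langle v,w\rangle u=0,\qquad
\|u\|^2w+2\langle u,w\rangle v=0.$$
Unless $u=v=0$, these equations force $u=sw$ and $v=tw$ with $st\neq0$.
They then become $t+2s=s+2t=0$, which is impossible.
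\end{remark}

\begin{remark}
The links of the germs in \cite[Proposition~3.8]{AHSS} have the special
form $L\,\sharp\,(-L)$. This comes from Looijenga's theorem
\cite[p.~421]{Lo}, by which such a double of any NS-pair $(S^5,L)$ is
associated with a polynomial germ having an isolated singularity. If a
link of that form is wanted, one applies Looijenga's theorem to the link
$L$ of $f_k$.
\end{remark}

\section{An extension to higher dimensions}\label{section5}

Let $n\geq2$. The Clifford algebra of $\R^n$ is an associative real
algebra containing $\R\oplus\R^n$, in which $v^2=-\|v\|^2$ for all
$v\in\R^n$. We read the product (\ref{eq:fk}) in this algebra.

\begin{proposition}\label{prop:higher}
For $n\geq2$ and even $k\geq0$, formula \textup{(\ref{eq:fk})} defines a
polynomial map $f_k:\R^{2n}\to\R^n$ which is a submersion away from the
origin. Its link is the disjoint union of $k+1$ great $(n-1)$-spheres, and
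its Milnor fiber is diffeomorphic to $S^n_{(k+1)}$.
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{thm:poly}, with $n$ in place of $3$, gives
everything except the last assertion. Fix a unit vector $e$, so that
$e^{k+1}=\pm e$, and put $M=f_k^{-1}(e^{k+1})$. The Milnor fiber is
diffeomorphic to $f_k^{-1}(\delta e^{k+1})\cap D^{2n}_\varepsilon$ for
$0<\delta\ll\varepsilon$ (see \cite[\S11]{Mi}). By homogeneity, it is
therefore diffeomorphic to $M\cap D^{2n}_r$ for a large radius $r$.

Let $H=\{ve : v\in\R^n\}$, with the norm $|ve|=\|v\|$. This Euclidean
space is the union of the planes $\C_u=\R+\R\,ue$, where $u$ runs over the
unit vectors orthogonal to $e$. Since $ue=-eu$, we have $(ue)^2=-1$. So
each $\C_u$ is a copy of the field $\C$, and $e\zeta=\bar\zeta e$ for
$\zeta\in\C_u$. We identify $S^n$ with $H\cup\{\infty\}$, using the charts
$\tau\in H$ and $\sigma=\tau^{-1}$.

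If $(x,y)\in M$, then $e$ lies in the span of $x$ and $y$, by
(\ref{eq:span}). Hence $x=\xi e$ and $y=\eta e$, with $\xi$ and $\eta$ in
a common plane $\C_u$. Moving all the factors $e$ to the right in
(\ref{eq:fk}), we see that a pair of this form belongs to $M$ if and only
if
\begin{equation}\label{eq:M}
\xi\,\overline{(\xi-\eta)}\,(\xi-2\eta)\,\overline{(\xi-3\eta)}
\cdots(\xi-k\eta)=1.
\end{equation}
Consider the smooth map
$$\Phi:M\to S^n\setminus\{0,1,\ldots,k\},\qquad
\Phi(x,y)=xy^{-1}=\xi/\eta.$$
For $\xi=\tau\eta$, equation (\ref{eq:M}) reads $|\eta|^k\eta\,g(\tau)=1$,
where $g(\tau)=\tau(\bar\tau-1)(\tau-2)\cdots(\tau-k)$. It has the unique
solution $\eta=|g(\tau)|^{k/(k+1)}g(\tau)^{-1}$, which depends smoothly on
$\tau\in H\setminus\{0,\ldots,k\}$. Near $\infty$ we put $\eta=\sigma\xi$,
and solve
$|\xi|^k\xi\,(1-\bar\sigma)(1-2\sigma)\cdots(1-k\sigma)=1$ for $\xi$ in
the same way. Thus $\Phi$ is a diffeomorphism.

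Taking absolute values in (\ref{eq:M}), we find that on $M$
$$\|(x,y)\|^{-2(k+1)}=h(\Phi(x,y)),\qquad\text{where }\
h(\tau)=\prod_{j=0}^k\frac{|\tau-j|^2}{1+|\tau|^2}.$$
The function $h$ is smooth on $S^n$. Its only zeros are $0,1,\ldots,k$,
and they are non-degenerate minima. By the Morse lemma,
$\Phi(M\cap D^{2n}_r)=\{h\geq r^{-2(k+1)}\}$ is diffeomorphic to
$S^n_{(k+1)}$ for large $r$.
\end{proof}

The Milnor fiber of $f_k$ is thus homotopy equivalent to a bouquet of $k$
spheres of dimension $n-1$, where $k$ is an arbitrary even number. For
comparison, the germs of \cite[Corollary~4.2]{AHSS} have Milnor fiber
$S^n_{(k+1)}$ with $k$ divisible by $8$.

\end{document}
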